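# Rotation-Based Cascades of Asymptotically Minimum Size for Permutative Quantum Gates and Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract**

The EQB method of Agarwal, Saraivanov, Al-Bayaty and Perkowski realizes a Boolean function of $n$ variables by a cascade of up to $3\cdot2^n-2$ rotations and controlled-Z gates on one target qubit. We show that $2^n/(\log_2 n-\log_2\log_2 n-O(1))$ gates suffice, with no ancilla and with angles independent of $n$. For any fixed finite set of angles this is optimal up to the $O(1)$ term. The construction also determines the leading constant in the worst-case cost of permutative circuits. Every even permutation of $\{0,1\}^n$ has an exact ancilla-free circuit of $(1+o(1))\,n2^n/\log_2 n$ Clifford+T gates, and one of $(\frac12+o(1))\,n2^n/\log_2 n$ NOT, CNOT and Toffoli gates. Both constants are optimal. The second was previously known to lie between $1/3$ and $48$. The results extend to Boolean oracles and to circuits on up to $2^{n/10}$ wires.

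**Keywords**

Quantum cascades, dihedral group, reversible circuits, Boolean oracles, Shannon function, star layout

## 1 Introduction

Building on the group decomposition of Sasao [2], Agarwal et al. [1] convert the Walsh spectrum of a Boolean function into a cascade of rotations and controlled-Z (CZ) gates. All gates share one target, so the interaction graph is a star. The cascade has $\Theta(2^n)$ gates in the worst case, and its angles are multiples of $\pi/2^n$.

For unrestricted circuits over a finite library, the order of the worst-case cost is known. Throughout, logarithms are binary. Shende et al. [3] proved that some permutations need $\Omega(n2^n/\log n)$ NOT, CNOT and Toffoli gates. Zakablukov [4] placed the ancilla-free worst case between $(\frac13-o(1))n2^n/\log n$ and $(48+o(1))n2^n/\log n$, and Wu and Li [5] also attained the optimal order. Recently Nie and Zi [6] obtained $O(2^n/\log W)$ gates for Boolean oracles and $O(n2^n/\log W)$ gates for permutations on $W$ wires, using clean ancillas. These works leave a constant factor between the upper and lower bounds.

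We close this gap by improving both sides. For the library of CZ gates and $\pi/4$ rotations we also determine the second-order term. The optimum is attained on a star layout, so full connectivity gives no asymptotic saving.

Several of our tools are classical. Partitioning a truth table into spheres and strips is Lupanov's method for formulas [7]. Karpova [8] and Konovodov [9] studied the related problem for irreversible circuits with bounded memory. Computing conjunctions by commutators is due to Barrington [10], with a three-register version in [11] and a one-qubit version in [12]. The use of borrowed wires goes back to [13], and Gray-code ordering of controlled rotations appears in [14].

The obstacle in the reversible setting is that a subcircuit storing part of the truth table normally has to be controlled or uncomputed, which multiplies its cost. We run each such subcircuit once, unconditionally. The unwanted effects are made to commute and to depend on at most half of the variables. They can then be removed together at negligible cost.

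Section 2 gives the background. Section 3 contains the constructions. Section 4 states the resulting theorems and compares them with earlier work. Appendix A proves the lower bounds, and Appendix B treats permutations that move few points.

## 2 Background

### 2.1 Rotations and Gate Libraries

Let $X,Y,Z$ be the Pauli matrices, $R_x(\theta)=e^{-i\theta X/2}$ and $R_y(\theta)=e^{-i\theta Y/2}$. The Hadamard gate is
$$H=R_y(\pi/2)Z=R_y(\pi/4)\,Z\,R_y(-\pi/4).$$
We use two libraries, whose gates act on at most $\kappa+1$ wires:
$$\mathcal Q=\{R_x(\pm\pi/4),\,R_y(\pm\pi/4),\,CZ\}\quad(\kappa=1),\qquad \mathcal N=\{\text{NOT, CNOT, Toffoli}\}\quad(\kappa=2).$$

The size of a circuit is its total number of gates. All our circuits are exact up to one global phase that does not depend on the input. With this convention $\mathcal Q$ generates the Clifford+T circuits, so $Z$, $H$, SWAP and each gate of $\mathcal N$ cost $O(1)$ gates of $\mathcal Q$. An *ancilla* starts and ends in $|0\rangle$. A *borrowed* wire may be in any state and is returned unchanged.

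We assume that $n$ is sufficiently large, and write
$$D_\kappa(W)=\kappa\log W-\log\log W .$$
Adding $O(\Lambda/\log^2W)$ to a bound of the form $\Lambda/(D_\kappa(W)-O(1))$ changes only the $O(1)$ term.

### 2.2 Cascades and the Dihedral Relation

A *cascade* consists of one-qubit gates on a target qubit and CZ gates between the target and the inputs $x_1,\dots,x_n$. On input $x$ it applies a matrix $U(x)$ to the target. The basic identity is the dihedral relation
$$Z\,R_y(\theta)\,Z=R_y(-\theta).\tag{1}$$
EQB uses this relation, or its $R_x$ version, to add the $2^n$ Walsh coefficients of $f$ with input-dependent signs. If $f$ has an odd number of ones, none of these coefficients vanishes.

### 2.3 Single-Target Gates

A *single-target gate* performs $t\leftarrow t\oplus f(x)$, where $t$ is one wire and $f$ is any Boolean function of the other wires. It is also called the *oracle* of $f$. We use the following theorem of De Vos and Van Rentergem [15].

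**Fact 1.** Every permutation of $\{0,1\}^n$ is a product of at most $2n-1$ single-target gates.

## 3 Methods

### 3.1 Tests

Let $g$ be a Boolean function of the inputs. Over $\mathcal Q$, a *test* for $g$ is a cascade with matrix $\lambda(x)Z^{g(x)}$, where $\lambda(x)$ is any scalar. Over $\mathcal N$, a test uses three work wires $a,b,c$, and its only net effect is
$$E_{ab}(g):\qquad a\leftarrow a\oplus g(x)\,b .$$
The roles of the three wires can be assigned freely.

**Lemma 1.** In either library, a literal has a test of size $O(1)$. If $g$ and $h$ have tests of sizes $L_1$ and $L_2$, then $g\oplus h$ has one of size $L_1+L_2$, and $gh$ has one of size $2L_1+2L_2+O(1)$. Hence a conjunction of $k$ literals has a test of size $O(k^2)$.

*Proof.* A variable needs one CZ or Toffoli gate. Its negation needs an additional $Z$ or CNOT. For $g\oplus h$, concatenate the tests.

For $gh$ over $\mathcal Q$, conjugate the test for $h$ by $R_y(\pi/4)$ to obtain a scalar multiple of $H^h$. In its commutator with the test for $g$ the scalars cancel, leaving
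$$H^hZ^gH^hZ^g=R_y(\pi)^{gh}=(-iY)^{gh}.\tag{2}$$
Conjugation by $R_x(\pi/2)$ turns $Y$ into $Z$.

Over $\mathcal N$, apply $E_{ac}(g),E_{cb}(h),E_{ac}(g),E_{cb}(h)$ in this order. This restores $c$ and adds $gc\oplus g(c\oplus hb)=ghb$ to $a$.

A balanced tree of conjunctions gives the last claim. ∎

Tests give two further operations. If $V$ is a test for $g$ over $\mathcal Q$, then by (1),
$$R_y(\beta)\,V\,R_y(-\beta)\,V^{-1}=R_y(2\beta g).\tag{3}$$
Over $\mathcal N$,
$$E_{ab}(g),\ \mathrm{NOT}(b),\ E_{ab}(g),\ \mathrm{NOT}(b)\quad\text{performs}\quad a\leftarrow a\oplus g .\tag{4}$$

### 3.2 Cells and Addresses

Split the input as $x=(z,u)$, where $u=(u^1,u^2,u^3,u^4)$ has at most $n/2$ bits. Let $m\ge n/16$ be a power of two. An *address system of order $m$* is a partition of $\{0,1\}^n$ into *cells* of $m^4$ points with the following properties.

1. The part $z$ is constant on each cell.
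2. Each cell $C$ has *address bits* $v_{a,j}$, for $1\le a\le4$ and $1\le j\le m$. Each is the value of a wire or its negation, and is a function of $u$ alone.
3. For $x\in C$ and each $a$, exactly one index $j_a$ has $v_{a,j_a}=1$. The quadruple $(j_1,\dots,j_4)$ determines $x$ within $C$.
4. The indicator $\chi_C$ has a test of size $O(m^3)$.

Outside $C$, any number of its address bits may equal 1. We use two such systems.

**Spheres (no ancilla).** Let $m$ be the largest power of two not exceeding $n/8$, and give each $u^a$ exactly $m$ bits. Label the $m$ coordinates by the vectors of $\mathbb F_2^{\log m}$. Call a string a *centre* if the labels of its ones sum to zero.

Every string becomes a centre by flipping exactly one coordinate, namely the one whose label is that sum. So the spheres of radius one around the centres partition $\{0,1\}^m$, as in [7].

A cell is obtained by fixing $z$ and, for each $u^a$, a sphere with centre $c^a$. Put $v_{a,j}=u^a_j\oplus c^a_j$. Properties 1–3 are immediate. The indicator of a sphere is an XOR of $m$ conjunctions of $m$ literals. Since $\chi_C$ is the product of four such indicators and one conjunction of $O(m)$ literals, Lemma 1 gives property 4.

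**Decoders ($4m$ ancillas).** Suppose $4\log m\le n/2$. Give each $u^a$ exactly $\log m$ bits, and read it as a number in $\{1,\dots,m\}$. Store in an ancilla the indicator $v_{a,j}$ of the event $u^a=j$. A cell is obtained by fixing $z$, and all four properties hold. The cost of filling the ancillas is counted in Section 3.5.

### 3.3 Compressed Rotation Cascades

**Lemma 2.** Fix an integer $q\ge2$ and a rational multiple $\varphi$ of $\pi$. Suppose $F:\{0,1\}^n\to\{0,\dots,q-1\}$ vanishes outside $K$ cells of an address system of order $m$. Then $U(x)=R_y(\varphi F(x))$ has a cascade over $\mathcal Q\cup\{R_y(\pm\varphi/8)\}$ of size at most
$$\frac{Km^4\log q}{D_1(m)-O(1)}+O(n^22^{n/2}).$$

*Proof.* Put $\alpha=-\varphi/8$ and $s=\lfloor\log_q(m/\log m)\rfloor$.

*Step 1: strips.* Fix one of the $K$ cells, $C$. View $F$ on $C$ as a table with $m$ columns $j_1$ and $m^3$ rows $\rho=(j_2,j_3,j_4)$. The row function $g_\rho=v_{2,j_2}v_{3,j_3}v_{4,j_4}$ has a test of size $O(1)$. Divide the rows into an even number $p\le m^3/s+2$ of strips of at most $s$ rows, allowing an empty strip.

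In a strip $A$, each column shows a pattern $\tau\in\{0,\dots,q-1\}^A$. Let $J_\tau$ be the set of columns with pattern $\tau$, and put
$$\ell_\tau=\bigoplus_{j\in J_\tau}v_{1,j},\qquad h_\tau=\sum_{\rho\in A}\tau_\rho\, g_\rho .$$
Define
$$S_A=\Big[\prod_\tau R_y(2\alpha h_\tau)\,Z^{\ell_\tau}\,R_y(-2\alpha h_\tau)\Big]\,Z .\tag{5}$$
The product runs through all patterns in reflected Gray-code order. It starts at zero, and consecutive patterns differ by $\pm1$ in one coordinate.

The rotations between consecutive factors $Z^{\ell_\tau}$ therefore merge into one factor $R_y(\pm2\alpha g_\rho)$, which costs $O(1)$ gates by (3). The leftmost rotation is trivial, and the rightmost costs $O(s)$ gates. The factor $Z^{\ell_\tau}$ needs $|J_\tau|$ CZ gates and at most one $Z$. The sets $J_\tau$ partition the columns, so $S_A$ costs $m+O(q^s)$ gates.

*Step 2: blocks.* Let $B_C=\prod_A S_A$. On every input, $B_C$ is a word in $R_y(\pm2\alpha)$ and $Z$ that depends only on $u$. Each $S_A$ has determinant $(-1)^{1+\sum_jv_{1,j}}$, and $p$ is even. So the word contains an even number of factors $Z$, and (1) gives
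$$B_C=R_y\big(2\alpha\gamma_C(u)\big)\quad\text{for all }x,\tag{6}$$
for some integer-valued function $\gamma_C$.

Now let $x\in C$. In each strip exactly one $\ell_\tau$ equals 1, namely the one for the pattern of the column of $x$. For this pattern, $S_A=R_y(4\alpha h_\tau)$ by (1). Moreover $h_\tau=F(x)$ if the row of $x$ lies in $A$, and $h_\tau=0$ otherwise. Thus
$$B_C=R_y\big(4\alpha F(x)\big)\quad\text{for }x\in C.\tag{7}$$

*Step 3: selection.* Let $V_C$ be a test for $\chi_C$. By (1) and (6), $V_CB_CV_C^{-1}$ equals $B_C^{-1}$ on $C$ and $B_C$ elsewhere. All blocks commute, and on any input at most one is inverted. Put $\gamma=\sum_C\gamma_C$, summed over the $K$ cells. Then (7) gives
$$\prod_C V_CB_CV_C^{-1}=R_y\big(2\alpha\gamma(u)\big)\,R_y\big(-8\alpha F(x)\big).\tag{8}$$
This also holds outside the $K$ cells, where $F=0$ and no block is inverted. The second factor is the required $R_y(\varphi F(x))$.

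*Step 4: correction.* The first factor of (8) depends only on $u$. For each of the at most $2^{n/2}$ values $u_0$, apply (3) with $\beta=-\alpha\gamma(u_0)$ and with $g$ the indicator of $u=u_0$. The gate $R_y(\alpha)$ has fixed finite order, so $R_y(\pm\beta)$ costs $O(1)$ gates. This cancels the first factor with $O(n^22^{n/2})$ gates.

Finally, each cell costs
$$(m^3/s+2)\big(m+O(q^s)\big)+O(m^3)=\frac{m^4}{s}\Big(1+O\Big(\frac1{\log m}\Big)\Big),$$
and $s\log q=D_1(m)-O(1)$. ∎

**Example 1.** Let $q=2$. Take a strip of two rows whose eight columns show $10,11,00,10,01,11,10,01$. Write $G_i=R_y(2\alpha g_i)$ and $v_j=v_{1,j}$. In the order $00,10,11,01$, formula (5) becomes
$$S_A=Z^{v_3}\,G_1\,Z^{v_1\oplus v_4\oplus v_7}\,G_2\,Z^{v_2\oplus v_6}\,G_1^{-1}\,Z^{v_5\oplus v_8}\,G_2^{-1}\,Z .$$
In column 4 and row 1 this equals $G_1ZG_1^{-1}Z=R_y(4\alpha)$. In column 4 and row 2 it equals $ZG_2G_2^{-1}Z=I$. Each column uses one CZ gate, and the position of that gate records the column's entries.

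### 3.4 Oracles with Borrowed Wires

**Lemma 3.** Suppose a Boolean function $f$ vanishes outside $K$ cells of an address system of order $m$. In either library, $t\leftarrow t\oplus f(x)$ has a circuit with at most two borrowed wires and size at most
$$\frac{Km^4}{D_\kappa(m)-O(1)}+O(n^22^{n/2}).$$

*Proof for $\mathcal Q$.* Use the construction of Lemma 2 with $q=2$ and $\varphi=2\pi$, so that $\alpha=-\pi/4$. Take a borrowed wire as the target of the cascade. In Step 3, test $t\chi_C$ instead of $\chi_C$. No block is inverted when $t=0$, so the cascade applies $R_y(2\pi tf(x))=(-1)^{tf(x)}I$. Hadamard gates on $t$ before and after the cascade give the oracle.

*Proof for $\mathcal N$.* Let $d,e$ be the borrowed wires. All tests use $t,d,e$ as work wires.

In a cell $C$, take the $m^2$ pairs $(j_1,j_2)$ as columns and the $m^2$ pairs $\rho=(j_3,j_4)$ as rows, with $g_\rho=v_{3,j_3}v_{4,j_4}$. Divide the rows into $\lceil m^2/s\rceil$ strips of at most $s=\lfloor\log(m^2/\log m)\rfloor$ rows. For a pattern $\tau$ in a strip $A$, put
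$$\ell_\tau=\bigoplus_{(i,j)\in J_\tau}v_{1,i}v_{2,j},\qquad h_\tau=\bigoplus_{\rho\in A}\tau_\rho\, g_\rho .$$
For each strip, and each $\tau$ in Gray-code order, apply
$$E_{de}(h_\tau),\qquad e\leftarrow e\oplus\ell_\tau,\qquad E_{de}(h_\tau).\tag{9}$$
Whatever the work wires contain, (9) adds $\ell_\tau$ to $e$ and $h_\tau\ell_\tau$ to $d$.

Call the whole sequence the block of $C$. With $O(m)$ NOT gates at its two ends, all address bits are available without negation. The middle operation of (9) then costs $|J_\tau|$ Toffoli gates. Adjacent tests within a strip merge into one test $E_{de}(g_\rho)$ of size $O(1)$, and the last test costs $O(s)$. So a strip costs $m^2+O(2^s)$ gates.

The block adds functions $a_C(u)$ to $e$ and $b_C(u)$ to $d$. For $x\in C$, only the pattern of the column of $x$ has $\ell_\tau=1$, and only the row of $x$ has $g_\rho=1$. Hence $b_C=f$ on $C$.

Place $E_{td}(\chi_C)$ before and after the block. Together these two tests add $\chi_Cb_C=\chi_Cf$ to $t$. After all $K$ cells, $t$ has changed by $f(x)$, while $d$ and $e$ have changed by functions of $u$ alone. Restore them by (4), one value of $u$ at a time, with $O(n^22^{n/2})$ gates.

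Each cell costs
$$(m^2/s+1)\big(m^2+O(2^s)\big)+O(m^3)=\frac{m^4}{s}\Big(1+O\Big(\frac1{\log m}\Big)\Big),$$
and $s=D_2(m)-O(1)$. ∎

### 3.5 Permutative Circuits

**Lemma 4.** Let $\psi$ be a product of $\nu$ single-target gates on $N$ wires, where $1\le\nu\le2N$. Let $N\le W\le2^{N/10}$, and assume that $\psi$ is even if $W=N$. In either library, $\psi$ has a circuit with at most $W-N$ ancillas and size at most
$$\frac{\nu\,2^{N-1}}{D_\kappa(W)-O(1)} .$$
Over $\mathcal Q$, all CZ gates can be placed on the edges of one star.

*Proof.* *Case $W\ge2N$.* Let $m$ be the largest power of two not exceeding $W/10$. Then $4m+2\le W-N$, $m\ge N/10$ and $4\log m\le(N-1)/2$. So there is room for the decoder system on $N-1$ variables and for two spare wires.

For each single-target gate, fill the decoders using (4), apply Lemma 3 with $Km^4=2^{N-1}$, and erase the decoders. Filling and erasing cost $O(m\log^2m)=O(N^22^{N/2})$ gates in either library. Since $D_\kappa(m)=D_\kappa(W)-O(1)$, the bound follows.

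*Case $W<2N$.* We use spheres, for which again $D_\kappa(m)=D_\kappa(W)-O(1)$. The borrowed wires will be taken from the inputs.

Consider one gate $t\leftarrow t\oplus f(x)$. Choose $k=\lceil10\log N\rceil$ disjoint pairs $P_1,\dots,P_k$ of its $N-1$ input wires. Put $r_0=f$, and define
$$f_i(x)=r_{i-1}(x\text{ with }P_i\text{ set to }00),\qquad r_i=r_{i-1}\oplus f_i .$$
By induction, $f_i$ vanishes whenever one of $P_1,\dots,P_{i-1}$ is $00$, and $r_i$ vanishes whenever one of $P_1,\dots,P_i$ is $00$.

The function $f_i$ does not depend on $P_i$. Apply Lemma 3 to it as a function of $N-3$ variables, borrowing $P_i$ and placing the other pairs in $z$. Only the cells in which none of $P_1,\dots,P_{i-1}$ is $00$ are needed. They contain $(3/4)^{i-1}2^{N-3}$ points, and
$$\sum_{i=1}^k(3/4)^{i-1}2^{N-3}\le2^{N-1}.$$
So the $k$ circuits together have at most $2^{N-1}/(D_\kappa(W)-O(1))$ gates. They perform $t\leftarrow t\oplus f\oplus r_k$, which differs from the desired gate on at most $(3/4)^k2^N\le2^N/N^4$ strings.

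Treat all $\nu$ gates in this way, and let $\sigma$ be the resulting permutation. All the maps involved are bijections, so $\sigma$ and $\psi$ differ on at most $\nu2^N/N^4\le2^{N+1}/N^3$ strings. Also, $\sigma$ is even, because each $f_i$ ignores two of its $N-1$ variables and hence has an even number of ones.

If $\psi$ is even, Lemma 6 in Appendix B realizes the remaining permutation $\psi\sigma^{-1}$ with $O(2^N/N)$ gates. If $\psi$ is odd, a spare wire exists. Extending $\psi\sigma^{-1}$ by the identity on that wire makes it even and doubles the number of moved points, so the same estimate applies. This cost is absorbed in the stated bound.

*Layout.* Over $\mathcal Q$, the circuit consists of $O(\nu\log N)$ cascades and $O(2^N/N)$ other gates. In the first case there are only $O(N^32^{N/2})$ other gates. Swap the target of each cascade with the centre of the star before and after that cascade. Route every other two-qubit gate through the centre at constant cost. In both cases the overhead is $O(\nu2^N/\log^2W)$. ∎

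### 3.6 A Structured Example

**Example 2.** For Toffoli gates with $n=2,3,4,5$ controls, [1] reports $4,11,26,57$ CZ gates. Cascades of size $O(n^2)$ are known [12, 16]. If angles of order $1/n$ are allowed, commutators combined with the OR reduction of Høyer and Špalek [17] give size $O(n\log^2n)$.

Let $w$ be the number of inputs equal to zero. For $0\le j\le\log n$, the matrix $M_j=R_y(\pi-\pi w/2^j)$ has a cascade of size $O(n)$ by (3). If $w=0$, every $M_j$ equals $R_y(\pi)$. Otherwise some $w/2^j$ is an odd integer, and that $M_j$ is $\pm I$.

Let $M*M'$ be the commutator of two fixed conjugates of $M$ and $M'$, chosen to send $R_y(\pi)$ to $-iH$ and $-iZ$ respectively. By (2), $R_y(\pi)*R_y(\pi)=R_y(\pi)$. Also $M*M'=I$ if either argument is scalar. A balanced $*$-product of the $M_j$ therefore equals $R_y(\pi)^{x_1\cdots x_n}$, and it uses $O(\log^2n)$ factors $M_j^{\pm1}$. As in [1], this is a Toffoli gate up to relative phases.

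## 4 Results

Below, "almost all" means all but a fraction that tends to zero as $n\to\infty$.

**Theorem 1 (cascades).** Fix $q\ge2$ and a rational multiple $\varphi$ of $\pi$. For every $F:\{0,1\}^n\to\{0,\dots,q-1\}$, the matrix $U(x)=R_y(\varphi F(x))$ has an ancilla-free cascade over $\mathcal Q\cup\{R_y(\pm\varphi/8)\}$ of size at most
$$\frac{2^n\log q}{\log n-\log\log n-O(1)} .$$
Conversely, suppose the matrices $R_y(j\varphi)$, $0\le j<q$, are distinct. For any fixed finite set of one-qubit gates, almost all $F$ need cascades of size at least $2^n\log q/(\log n-\log\log n+O(1))$.

*Proof.* Apply Lemma 2 with the sphere system and $Km^4=2^n$. The converse is proved in Appendix A. ∎

The case $q=2$, $\varphi=\pi$ is the problem solved by EQB. Our cascade maps $|x\rangle|0\rangle$ to $|x\rangle|f(x)\rangle$ with no input-dependent phase, using only the angles $\pm\pi/4$ and $\pm\pi/8$. It is shorter than the worst-case EQB cascade by a factor of order $\log n$.

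**Theorem 2 (oracles and permutations).** Consider circuits on $W\le2^{n/10}$ wires for one of the following tasks:

- oracles of functions $\{0,1\}^n\to\{0,1\}$, with $W\ge n+1$ and $\Lambda=2^n$;
- permutations of $\{0,1\}^n$, with $W\ge n$ and $\Lambda=n2^n$.

If there is no spare wire, restrict the task to even permutations.

(a) Every instance has a circuit over $\mathcal Q$, on a star layout, of size at most $\Lambda/(\log W-\log\log W-O(1))$. Almost all instances need $\Lambda/(\log W-\log\log W+O(1))$ gates of $\mathcal Q$, even with full connectivity.

(b) Every instance has a circuit over $\mathcal N$ of size at most $\Lambda/(2\log W-\log\log W-O(1))$. Almost all instances need $\Lambda/(2\log W+O(1))$ gates of $\mathcal N$.

(c) Over any fixed finite library of one- and two-qubit gates, almost all instances need $\Lambda/(\log W+O(1))$ gates.

The lower bounds hold even if the circuit may leave garbage and deliver its output on any wires.

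*Proof.* For oracles, apply Lemma 4 with $N=n+1$ and $\nu=1$. For permutations, apply Fact 1 and Lemma 4 with $N=n$ and $\nu\le2n-1$. The lower bounds are proved in Appendix A. ∎

The parity restriction is necessary in both libraries [3, 18]. Table 1 compares the theorems with the best earlier bounds known to us.

**Table 1.** Worst-case sizes in the stated unit, omitting factors $1+o(1)$.

| Task | Unit | Earlier lower bound | Earlier upper bound | This paper (both bounds) |
|---|---|---|---|---|
| Boolean cascade | $2^n/\log n$ | $\Omega(1)$, by counting | $O(\log n)$ [1, 14] | $1$ |
| Oracle over $\mathcal Q$ | $2^n/\log W$ | $1/2$ [6] | $O(1)$ [6] | $1$ |
| Permutation over $\mathcal Q$ | $n2^n/\log W$ | $1/2$ [3, 6] | $O(1)$ [4–6] | $1$ |
| Even permutation over $\mathcal N$, no ancilla | $n2^n/\log n$ | $1/3$ [4] | $48$ [4] | $1/2$ |

These bounds are asymptotic, and we claim no improvement on the small benchmarks of [1]. Nie and Zi also bound depth and allow more than $2^{n/10}$ ancillas, neither of which we address.

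## 5 Conclusion

A rotation cascade can store about $\log n$ bits of a truth table in each CZ gate. No circuit on the same wires over a fixed finite library of one- and two-qubit gates stores asymptotically more. The same principle gives the optimal leading constants for oracles and permutations, both over Clifford+T and over NOT, CNOT and Toffoli gates. We leave open the second-order term for the Toffoli library, and whether angles of unbounded precision allow shorter exact cascades.

## References

1. Agarwal, I., Saraivanov, M., Al-Bayaty, A., & Perkowski, M. (2024). EQB: Synthesizing permutative quantum gates and circuits using rotation-based group decomposition. arXiv:2410.19229.
2. Sasao, T. (2003). Cascade realizations of two-valued input multiple-valued output functions using decomposition of group functions. *33rd International Symposium on Multiple-Valued Logic*.
3. Shende, V. V., Prasad, A. K., Markov, I. L., & Hayes, J. P. (2003). Synthesis of reversible logic circuits. *IEEE Transactions on CAD*, 22(6), 710–722.
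4. Zakablukov, D. V. (2015). On asymptotic gate complexity and depth of reversible circuits without additional memory. arXiv:1504.06876.
5. Wu, X., & Li, L. (2023). Asymptotically optimal synthesis of reversible circuits. arXiv:2302.06074.
6. Nie, J., & Zi, W. (2026). Nearly optimal quantum circuits for Boolean oracles. arXiv:2607.28402.
7. Lupanov, O. B. (1960). On the complexity of realizing functions of the algebra of logic by formulas. *Problemy Kibernetiki*, 3, 61–80 (in Russian).
8. Karpova, N. A. (1989). On calculations with limited memory. *Matematicheskie Voprosy Kibernetiki*, 2, 131–144 (in Russian).
9. Konovodov, V. A. (2015). *Synthesis methods and complexity bounds for circuits with some structural restrictions*. Dissertation, Moscow State University (in Russian).
10. Barrington, D. A. (1989). Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *Journal of Computer and System Sciences*, 38(1), 150–164.
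11. Ben-Or, M., & Cleve, R. (1992). Computing algebraic formulas using a constant number of registers. *SIAM Journal on Computing*, 21(1), 54–58.
12. Cosentino, A., Kothari, R., & Paetznick, A. (2013). Dequantizing read-once quantum formulas. arXiv:1304.5164.
13. Barenco, A., et al. (1995). Elementary gates for quantum computation. *Physical Review A*, 52, 3457–3467.
14. Möttönen, M., Vartiainen, J. J., Bergholm, V., & Salomaa, M. M. (2004). Quantum circuits for general multiqubit gates. *Physical Review Letters*, 93, 130502.
15. De Vos, A., & Van Rentergem, Y. (2008). Young subgroups for reversible computers. *Advances in Mathematics of Communications*, 2(2), 183–200.
16. Maslov, D., Kim, J.-S., Bravyi, S., Yoder, T. J., & Sheldon, S. (2020). Quantum advantage for computations with limited space. arXiv:2008.06478.
17. Høyer, P., & Špalek, R. (2005). Quantum fan-out is powerful. *Theory of Computing*, 1, 81–103.
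18. Giles, B., & Selinger, P. (2013). Exact synthesis of multiqubit Clifford+T circuits. *Physical Review A*, 87, 032332.
19. Cartier, P., & Foata, D. (1969). *Problèmes combinatoires de commutation et réarrangements*. Lecture Notes in Mathematics 85, Springer.
20. Moser, R. A., & Tardos, G. (2010). A constructive proof of the general Lovász local lemma. *Journal of the ACM*, 57(2), Article 11.

## A Counting Circuits up to Commutation

The lower bounds in [3, 4, 6] count gate sequences, which allows $(\kappa+1)\log W$ bits per gate. We identify sequences that differ only in the order of gates on disjoint wires. The argument uses the Cartier–Foata normal form [19] and a weighted tree count of the kind used in [20].

Consider a finite collection of operators on $W$ wires, called *pieces*. Each piece $p$ has a positive integer size $|p|$ and acts on a specified nonempty set $\operatorname{supp}p$ of wires.

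**Lemma 5.** Suppose $0<y\le1$ and, for every wire $w$,
$$\sum_{p:\ w\in\operatorname{supp}p}y^{|p|}\,2^{|\operatorname{supp}p|}\le1 .\tag{10}$$
Then products of pieces of total size at most $L$ give at most $2^Wy^{-L}$ distinct operators.

*Proof.* In a product, give a piece level 1 if no earlier piece shares a wire with it. Otherwise its level is one more than the largest level of such a piece. Pieces of equal level have disjoint supports, and sorting by level exchanges only pieces with disjoint supports. So the pieces and their levels determine the operator.

Create one root *slot* for each wire, and give each piece in the product one slot for each wire of its support. Put each piece of level 1 in the root slot of one of its wires. A piece of level $i+1$ shares a wire with some piece of level $i$. Put it in that piece's slot for that wire. No slot is used twice, because pieces of equal level are disjoint. The resulting forest determines the levels, and hence the operator.

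Give a forest the weight $y^{\text{total size}}$. We claim that the possible contents of one slot, together with their descendants down to depth $d$, have total weight at most 2. For $d=0$ the slot is empty and the weight is 1. If the claim holds for $d$, the total for $d+1$ is at most 1 plus the left side of (10), which proves the claim.

All forests together therefore weigh at most $2^W$. Each forest of size at most $L$ weighs at least $y^L$. ∎

**General libraries.** Take the gates, placed on wires, as pieces of size 1. If the library is finite and each gate acts on at most $\kappa+1$ wires, then $O(W^\kappa)$ pieces touch a given wire. So (10) holds with
$$\log(1/y)=\kappa\log W+O(1).\tag{11}$$

**CZ and a fixed set of $g$ one-qubit gates.** Scan the circuit while keeping a set of pending CZ gates, cancelling equal pairs. On reaching a one-qubit gate on wire $w$, form one piece from the pending CZ gates that touch $w$, followed by that gate. The other pending gates commute with this piece and remain pending.

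This writes a circuit of size $L$ as a product of pieces of total size at most $L$, followed by one of at most $2^{W^2}$ products of CZ gates. A piece on $k$ wires has size $k$, and at most $gk\binom{W-1}{k-1}$ such pieces touch a given wire. Since $k\le2^{k-1}$, the left side of (10) is at most
$$\sum_k gk\binom{W-1}{k-1}(2y)^k\le2gy\,(1+4y)^{W-1}.$$
For $y=(\ln W)/(8W)$ this is at most $2gy\sqrt W$, which is below 1 for large $W$. So we may take
$$\log(1/y)=\log W-\log\log W+O(1).\tag{12}$$

**Proof of the lower bounds.** For Theorem 1, put $W=n+1$ and $\Lambda=2^n\log q$. One operator realizes at most $q$ functions $F$, because $F(0,\dots,0)$ fixes the global phase and then all other values. In Theorem 2, one operator realizes at most $W^n$ instances, one for each choice of output wires.

In either setting, circuits of size at most $L$ therefore realize at most
$$\max(q,W^n)\,2^{W+W^2}y^{-L}=2^{o(\Lambda/n)}\,y^{-L}$$
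instances, where we used $W\le2^{n/10}$ and set $q=2$ for Theorem 2.

Take $L=\lfloor\Lambda/(\log(1/y)+1)\rfloor$, so that $y^{-L}\le2^{\Lambda-L}$. Since $\log(1/y)\le n/5+O(1)$, we have $L\ge4\Lambda/n$. Hence at most $2^{\Lambda-3\Lambda/n}$ instances are realized.

Each task has at least $2^{\Lambda-2\Lambda/n}$ instances. For even permutations this follows from $(2^n)!/2\ge2^{(n-2)2^n}$, and for the other tasks it is immediate. So almost all instances need more than $L$ gates. Estimate (12) gives the lower bounds of Theorems 1 and 2(a), and estimate (11) gives those of Theorem 2(b) and (c). ∎

On a square lattice only $O(1)$ placed gates touch each wire, so $y$ can be taken constant. Almost all oracles then need $\Omega(2^n)$ gates from any fixed finite library. The logarithmic saving thus requires a layout of unbounded degree.

## B Permutations That Move Few Points

The following estimate is standard (compare [3]). We include a proof for completeness.

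**Lemma 6.** For $N\ge6$, an even permutation of $\{0,1\}^N$ that moves $M$ points has an ancilla-free circuit of size $O(N^2M)$ in either library.

*Proof.* It suffices to work over $\mathcal N$. Let $A$ flip wire 1 when all wires outside $\{1,2,3\}$ are zero. Let $B$ flip wire 4 when all wires outside $\{4,5,6\}$ are zero. By Lemma 1 and (4), each costs $O(N^2)$ gates. The only string moved by both is $0^N$, so their commutator is a 3-cycle.

Any three distinct points of $\mathbb F_2^N$ are affinely independent. Hence every 3-cycle is conjugate to this one by an invertible affine map. By Gaussian elimination, such a map costs $O(N^2)$ NOT and CNOT gates. Finally, an even permutation that moves $M$ points is a product of at most $M$ 3-cycles. ∎
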